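# A Short Proof of the Far Field Criterion for Bounded Euler Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of D. Cobb gives five conditions, on the velocity or on the pressure, each of which is necessary and sufficient for a bounded weak solution of the Euler equations on $\mathbb R^d$ to solve the Leray-projected system. We give a short and self-contained proof of the full statement. The time-integrated defect in the projected equation is harmonic at every time, and each condition says that it vanishes. The argument needs no Littlewood-Paley decomposition, Besov spaces, Hardy space duality or regularization in time.

**Keywords:** Euler equations, bounded solutions, pressure, Leray projection, bounded mean oscillation.

## 1. Introduction

This note deals with bounded solutions of the incompressible Euler system on $\mathbb R^d$, $d\ge2$:

$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla\pi=0,\qquad \operatorname{div}u=0.\tag{1}$$

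Such solutions are not determined by their initial values, however smooth they are. Indeed, every curve $f(t)\in\mathbb R^d$ gives a solution $u=f(t)$, $\pi=-f'(t)\cdot x$. A condition at infinity is needed to exclude flows of this kind.

### 1.1 The Pressure and the Projected Problem

Formally, the Leray projector $\mathbb P=\mathrm{Id}+\nabla(-\Delta)^{-1}\operatorname{div}$ removes the pressure from (1) and leaves

$$\partial_tu+\mathbb P\operatorname{div}(u\otimes u)=0.\tag{2}$$

Pak and Park [13] proved that (2) is locally well-posed in $B^1_{\infty,1}$, a space that contains the constants. The two systems are therefore not equivalent, and one is led to ask: *which bounded solutions of (1) also solve (2)?*

### 1.2 Previous Results

Sufficient conditions were first found for the Navier-Stokes equations. Some bear on the pressure, such as $\pi(t)\in\mathrm{BMO}$ (J. Kato [6]) or $\pi=o(|x|)$ (Kukavica and Vicol [11]). Others ask the velocity to decay on average (Lemarié-Rieusset [12], Fernández-Dalgo and Lemarié-Rieusset [5]).

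A second group of results identifies the obstruction as a vector depending on time alone. We refer to Kukavica [10], to Lemma 3.1 of Koch, Nadirashvili, Seregin and Šverák [8], and to Bradshaw and Kukavica [2]. Kelliher [7] treats plane Euler flows with bounded vorticity.

Finally, Cobb [3] gave necessary and sufficient conditions for solutions in $C^0(L^\infty)$, stated as Theorem 2 below. Cobb and Koch [4] extended two of them to unbounded plane flows, by a related and more technical argument.

### 1.3 Main Result

Fix a radial $\chi\in\mathcal D(\mathbb R^d)$ supported in $B(0,2)$, with $\chi(\xi)=1$ for $|\xi|\le1$. We write $\chi(\lambda D)$ for the Fourier multiplier with symbol $\chi(\lambda\xi)$.

**Definition 1.** Chemin's space $\mathcal S'_h$ consists of those $f\in\mathcal S'$ for which $\chi(\lambda D)f\to0$ in $\mathcal S'$ as $\lambda\to+\infty$.

The other notions in the statement are those of [3]. They are recalled in Sections 2 and 3.

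**Theorem 2 (Cobb [3]).** *Suppose that $u\in C^0([0,T[;L^\infty)$ is a weak solution of (1), with initial datum $u_0\in L^\infty$ and pressure $\pi\in\mathcal D'([0,T[\times\mathbb R^d)$. Then each of the following properties implies all the others.*

- *(i) $u$ is a weak solution of (2) with initial datum $u(0)$, and $u(0)-u_0$ is constant.*
- *(ii) $u(t)-u(0)\in\mathcal S'_h$ for every $t\in[0,T[$.*
- *(iii) $u(t)-u(0)\in\mathrm{BMO}^{-1}$ for every $t\in[0,T[$.*
- *(iv) $\pi\in C^0(]0,T[;\mathrm{BMO})$.*
- *(v) $\nabla\pi\in C^0(]0,T[;\mathcal S')$, and $\nabla\pi(t)\in\mathcal S'_h$ for every $t\in\,]0,T[$.*
- *(vi) $\pi\in C^0(]0,T[;L^1_{\rm loc}/\mathbb R)$, and $\chi(D)\pi(t,x)=O(\log|x|)$ as $|x|\to+\infty$ for every $t\in\,]0,T[$.*

**Remark 3.** As in [3], conditions (iv) and (vi) disregard any part of the pressure that depends on time alone. They ask for a continuous curve $t\mapsto\pi(t)$ in the given quotient space whose gradient equals $\nabla\pi$ in $\mathcal D'(]0,T[\times\mathbb R^d)$. Writing $\chi(D)\pi(t)$ presupposes that $\pi(t)$ is tempered, which is in fact automatic (Remark 11).

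The proof in [3] solves the Poisson equation for the pressure at a fixed time and studies the polynomial left over. It is carried out first for solutions that are $C^1$ in time, and then again after mollification. It relies on a low frequency kernel estimate, on the closedness of $L^\infty\cap\mathcal S'_h$, and on properties of BMO obtained through Hardy and homogeneous Besov spaces.

We never solve an equation for $\pi$. We work instead with the *defect*

$$w(t)=u(t)-u(0)+\mathbb P\operatorname{div}\int_0^tu\otimes u\,\mathrm ds,\tag{3}$$

which is continuous in time however singular the pressure may be. A single choice of test field shows that $w(t)$ is harmonic and that $u(0)-u_0$ is constant. The theorem then follows because $\mathcal S'_h$ contains no nonzero harmonic function.

The ingredients have precedents. Subtracting the canonical solution and applying Liouville's theorem is the method of [8], where it is used after mollification. Time-integrated quantities akin to (3) appear in [7] and in Section 3 of [2], which follows [10, 11]. The use of $\mathcal S'_h$ comes from [3], where it is also remarked that the inclusion $\mathrm{BMO}^{-1}\subset\mathcal S'_h$ could replace the kernel estimate, at the price of Fefferman-Stein duality. Our contribution is to reduce all six conditions directly to $w=0$, with elementary proofs of the few estimates required.

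Besides the basic calculus of distributions, we use only Plancherel's theorem, Liouville's theorem for bounded harmonic functions, and de Rham's lemma, which is stated in Subsection 3.2. Repeated indices are summed.

## 2. Preliminary Definitions

### 2.1 Low Frequencies

Let $\psi\in\mathcal S$ be such that $\widehat\psi=\chi$, so that $\chi(D)f=\psi*f$. Both observations in the next lemma appear, in essence, in [3].

**Lemma 4.** *Let $f\in\mathcal S'$.*

*(a) If $f\in\mathcal S'_h$ and $\Delta f=0$, then $f=0$.*

*(b) If $\chi(D)f(x)=O(\log|x|)$ as $|x|\to+\infty$, then $\nabla f\in\mathcal S'_h$.*

*Proof.* (a) The support of $\widehat f$ is contained in $\{0\}$, so $f=\chi(\lambda D)f\to0$.

(b) The smooth function $g=\chi(D)f$ satisfies $|g(x)|\le C(1+|x|)^{1/2}$. For $\lambda\ge2$ we have $\chi(\lambda D)f=\chi(\lambda D)g$, and so

$$|\chi(\lambda D)\nabla f(x)|=\frac1\lambda\left|\int g(x-\lambda y)\nabla\psi(y)\,\mathrm dy\right|\le C\lambda^{-1/2}(1+|x|)^{1/2}.$$

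This gives convergence to zero in $\mathcal S'$. ∎

### 2.2 Functions of Bounded Mean Oscillation

**Definition 5.** Let $f_B$ denote the average of $f$ over a ball $B$. The space BMO consists of the $f\in L^1_{\rm loc}/\mathbb R$ for which

$$\|f\|_{\rm BMO}=\sup_B\frac1{|B|}\int_B|f-f_B|<+\infty.$$

Following [9], $\mathrm{BMO}^{-1}$ is the space of sums $\partial_kg_k$ with $g_1,\dots,g_d\in\mathrm{BMO}$.

Bounded functions belong to BMO. We represent each class in BMO by its element with average zero on $B(0,1)$. All that we need about this space follows from the classical logarithmic bound on averages.

**Lemma 6.** *For all $f\in\mathrm{BMO}$ and $x\in\mathbb R^d$,*

$$\int_{B(x,1)}|f|\le C\|f\|_{\rm BMO}\log(2+|x|).\tag{4}$$

*Consequently, BMO embeds continuously in $L^1_{\rm loc}$ and in $\mathcal S'$, every $f\in\mathrm{BMO}$ satisfies $\chi(D)f(x)=O(\log|x|)$ at infinity, and $\mathrm{BMO}^{-1}\subset\mathcal S'_h$.*

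*Proof.* If $B\subset B'$ and the radius of $B'$ is twice that of $B$, then $|f_B-f_{B'}|\le2^d\|f\|_{\rm BMO}$. Let $N\ge0$ be the least integer with $2^N\ge|x|$. Applying this inequality along the chain

$$B(0,1)\subset B(0,2)\subset\dots\subset B(0,2^{N+1})\supset B(x,2^N)\supset\dots\supset B(x,1)$$

gives $|f_{B(x,1)}|\le2^d(2N+2)\|f\|_{\rm BMO}$. This proves (4) and the embedding in $L^1_{\rm loc}$.

Now suppose that $|\phi(y)|\le A(1+|y|)^{-d-1}$. Covering $\mathbb R^d$ by the unit balls centered at $z\in d^{-1}\mathbb Z^d$, we obtain

$$\int|f(x-y)\phi(y)|\,\mathrm dy\le CA\|f\|_{\rm BMO}\sum_z\frac{\log(2+|x|+|z|)}{(1+|z|)^{d+1}}\le CA\|f\|_{\rm BMO}\log(2+|x|).$$

Taking $x=0$ gives the embedding in $\mathcal S'$, and taking $\phi=\psi$ gives the bound on $\chi(D)f$. The last inclusion follows from Lemma 4(b). ∎

## 3. Bounded Weak Solutions

Test fields $\phi\in\mathcal D([0,T[\times\mathbb R^d;\mathbb R^d)$ need not vanish at $t=0$. For a matrix field $F$, we write $(\operatorname{div}F)_k=\partial_jF_{jk}$.

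### 3.1 Weak Solutions of the Euler Equations

**Definition 7.** Let $u_0\in L^\infty$ be divergence-free. A field $u\in L^2_{\rm loc}([0,T[;L^\infty)$ is a *weak solution* of (1), with datum $u_0$ and pressure $\pi\in\mathcal D'([0,T[\times\mathbb R^d)$, if $\operatorname{div}u=0$ and, for every test field $\phi$,

$$\int_0^T\Big\{\langle u,\partial_t\phi\rangle-\langle\operatorname{div}(u\otimes u),\phi\rangle\Big\}\,\mathrm dt+\langle u_0,\phi(0)\rangle=\langle\nabla\pi,\phi\rangle.\tag{5}$$

The right-hand side is the space-time bracket $-\langle\pi,\operatorname{div}\phi\rangle$.

### 3.2 Weak Solutions of the Projected Problem

Let $E$ be the usual radial solution of $-\Delta E=\delta_0$, and set $\Gamma_{jkl}=\partial_j\partial_k\partial_lE$. Away from the origin, this distribution is a smooth function bounded by $C|x|^{-d-1}$. It is thus a compactly supported distribution plus an integrable function, and can be convolved with bounded functions. As in [3, 12, 13], for a matrix field $F\in L^\infty$ one defines

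$$\mathbb P\operatorname{div}F=\operatorname{div}F+\Gamma*F,\qquad(\Gamma*F)_l=\Gamma_{jkl}*F_{jk}.$$

The next statement is a case of the classical $L^\infty\to\mathrm{BMO}$ bound of Peetre, Spanne and Stein (see [14], Chapter IV). We prove it by the standard splitting into near and far parts.

**Proposition 8.** *There is a bounded linear map $\Pi:L^\infty(\mathbb R^d;\mathbb R^{d\times d})\to\mathrm{BMO}$ such that*

$$\mathbb P\operatorname{div}F=\operatorname{div}F+\nabla\Pi(F).$$

*The field $\mathbb P\operatorname{div}F$ is divergence-free and belongs to $\mathrm{BMO}^{-1}$.*

*Proof.* Since $\Gamma$ is odd, every $\Phi\in\mathcal D(\mathbb R^d;\mathbb R^d)$ satisfies

$$\langle\Gamma*F,\Phi\rangle=-\int F_{jk}\,\partial_j\partial_k(E*\operatorname{div}\Phi)\,\mathrm dx.\tag{6}$$

If $\Phi=\nabla\theta$ with $\theta\in\mathcal D$, this equals $\int F_{jk}\partial_j\partial_k\theta=-\langle\operatorname{div}F,\Phi\rangle$. Hence $\mathbb P\operatorname{div}F$ is divergence-free.

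De Rham's lemma ([15], Chapter I, Proposition 1.1) states that a vector distribution which vanishes on all divergence-free $\Phi\in\mathcal D(\mathbb R^d;\mathbb R^d)$ is a gradient. By (6), we may therefore write $\Gamma*F=\nabla q$, where $q\in\mathcal D'$ is unique up to a constant. We set $\Pi(F)=q$. It remains to bound $\|q\|_{\rm BMO}$.

Fix $B=B(x_0,r)$, and split $F$ into $F'=\mathbf 1_{B(x_0,2r)}F$ and $F''=F-F'$. The Fourier transform of $\Gamma_{jkl}$ is a continuous function, by the decomposition of the kernel above, and it equals $-i\xi_j\xi_k\xi_l/|\xi|^2$ for $\xi\ne0$. Thus $\Gamma*F'=\nabla q'$, where $\widehat{q'}=-\xi_j\xi_k|\xi|^{-2}\widehat{F'_{jk}}$. By Plancherel's theorem,

$$\frac1{|B|}\int_B|q'|\le|B|^{-1/2}\|q'\|_{L^2}\le|B|^{-1/2}\|F'\|_{L^2}\le C\|F\|_{L^\infty}.$$

On $B$, the field $\nabla(q-q')=\Gamma*F''$ is an absolutely convergent integral, bounded by

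$$C\|F\|_{L^\infty}\int_{|z|\ge r}\frac{\mathrm dz}{|z|^{d+1}}\le\frac Cr\|F\|_{L^\infty}.$$

So $q-q'$ is a Lipschitz function on $B$, with oscillation at most $C\|F\|_{L^\infty}$. Together, the two bounds give $q\in L^1(B)$ and $|B|^{-1}\int_B|q-q_B|\le C\|F\|_{L^\infty}$, with $C$ depending only on $d$. ∎

**Definition 9.** A field $u\in L^2_{\rm loc}([0,T[;L^\infty)$ is a *weak solution* of (2), with divergence-free datum $v_0\in L^\infty$, if for every test field $\phi$,

$$\int_0^T\Big\{\langle u,\partial_t\phi\rangle-\langle\mathbb P\operatorname{div}(u\otimes u),\phi\rangle\Big\}\,\mathrm dt+\langle v_0,\phi(0)\rangle=0.\tag{7}$$

## 4. Proof of the Main Result

Let $u$, $u_0$ and $\pi$ be as in Theorem 2. By continuity, $\operatorname{div}u(t)=0$ for every $t\in[0,T[$. We set

$$M(t)=\int_0^tu\otimes u\,\mathrm ds,\qquad p(t)=\Pi\big(u(t)\otimes u(t)\big).$$

Then $M\in C^1([0,T[;L^\infty)$ and, by Proposition 8, $p\in C^0([0,T[;\mathrm{BMO})$. The defect $w=u-u(0)+\mathbb P\operatorname{div}M$ belongs to $C^0([0,T[;\mathcal S')$, and $w(0)=0$.

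### 4.1 The Defect is Harmonic

**Lemma 10.** *The field $u(0)-u_0$ is constant, $\Delta w(t)=0$ for every $t\in[0,T[$, and*

$$\partial_tw=\nabla p-\nabla\pi\qquad\text{in }\mathcal D'(]0,T[\times\mathbb R^d).\tag{8}$$

*Moreover, assertion (i) holds if and only if $w=0$.*

*Proof.* For every test field $\phi$, integration by parts in time gives

$$\int_0^T\langle w,\partial_t\phi\rangle\,\mathrm dt=\int_0^T\Big\{\langle u,\partial_t\phi\rangle-\langle\mathbb P\operatorname{div}(u\otimes u),\phi\rangle\Big\}\,\mathrm dt+\langle u(0),\phi(0)\rangle.\tag{9}$$

Let $V=u(0)-u_0$. We subtract (5) from (9) and use $\langle V,\phi(0)\rangle=-\int_0^T\langle V,\partial_t\phi\rangle\,\mathrm dt$ to obtain

$$\int_0^T\langle w+V,\partial_t\phi\rangle\,\mathrm dt=\langle\nabla\pi-\nabla p,\phi\rangle.\tag{10}$$

For $\phi$ supported in $t>0$, this is (8).

Next, let $\eta\in\mathcal D(]0,T[)$ and $\Phi\in\mathcal D(\mathbb R^d;\mathbb R^d)$, and choose

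$$\phi(t,x)=-\Big(\int_t^T\eta\Big)\,\big(\Delta\Phi-\nabla\operatorname{div}\Phi\big)(x).$$

This test field is divergence-free, so the right-hand side of (10) vanishes. The field $w(t)+V$ is also divergence-free, by Proposition 8, so $\nabla\operatorname{div}\Phi$ contributes nothing on the left. What remains is

$$\int_0^T\eta(t)\,\langle w(t)+V,\Delta\Phi\rangle\,\mathrm dt=0.$$

By continuity, $w(t)+V$ is harmonic for every $t\in[0,T[$. At $t=0$ this says that the bounded field $V$ is harmonic, hence constant by Liouville's theorem. It follows that $\Delta w(t)=0$ for all $t$.

Since $V$ is constant, (i) says exactly that the right-hand side of (9) vanishes for all $\phi$. Every product $\eta(t)\Phi(x)$ is of the form $\partial_t\phi$, so this is equivalent to $w=0$. ∎

### 4.2 Equivalence of the Six Assertions

*Proof of Theorem 2.* We begin with the conditions on the velocity.

**(i) ⇒ (iii).** If $w=0$, then $u(t)-u(0)=-\mathbb P\operatorname{div}M(t)$, which lies in $\mathrm{BMO}^{-1}$ by Proposition 8.

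**(iii) ⇒ (ii).** Lemma 6 gives $\mathrm{BMO}^{-1}\subset\mathcal S'_h$.

**(ii) ⇒ (i).** Both $u(t)-u(0)$ and $\mathbb P\operatorname{div}M(t)\in\mathrm{BMO}^{-1}$ belong to $\mathcal S'_h$. Their sum $w(t)$ is harmonic, so it vanishes by Lemma 4(a).

We turn to the conditions on the pressure.

**(i) ⇒ (iv).** If $w=0$, then (8) gives $\nabla\pi=\nabla p$, and $p$ is continuous with values in BMO.

**(iv) ⇒ (v) and (vi).** Lemma 6 provides the continuity in $\mathcal S'$ and in $L^1_{\rm loc}/\mathbb R$, the logarithmic bound on $\chi(D)\pi(t)$, and $\nabla\pi(t)\in\mathcal S'_h$.

**(v) or (vi) ⇒ (i).** In either case, $\nabla\pi\in C^0(]0,T[;\mathcal D')$ and $\nabla\pi(t)\in\mathcal S'_h$ for all $0<t<T$. Under (vi), the second property comes from Lemma 4(b). By Lemma 6, $h=\nabla p-\nabla\pi$ has the same two properties.

Equation (8) gives $\Delta h=\partial_t\Delta w=0$. By continuity, each $h(t)$ is harmonic, so $h(t)=0$ by Lemma 4(a). Thus $\partial_tw=0$ on $]0,T[$. As $w$ is continuous on $[0,T[$ and $w(0)=0$, we conclude that $w=0$. ∎

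We close with two comments on the statement.

**Remark 11.** Even when (i)–(vi) fail, $w(t)$ is constant in space. Indeed, $\partial_kw(t)$ is harmonic, and it lies in $\mathcal S'_h$ because that space contains $\mathrm{BMO}^{-1}$ and is stable under differentiation. If $\pi\in C^0(]0,T[;L^1_{\rm loc}/\mathbb R)$, then (8) shows that $\pi(t)-p(t)$ is affine. In particular $\pi(t)$ is tempered, as claimed in Remark 3.

**Remark 12.** Theorem 2 also holds if convergence in $L^\infty$ is required in Definition 1, as it is in [1]. This only strengthens (ii) and (v), so it is enough to deduce the stronger versions from (i).

For every $d\ge2$, the locally integrable function $\nabla E$ is homogeneous of degree $1-d$, so the distribution $\Gamma$ is homogeneous of degree $-d-1$. Hence $\chi(\lambda D)\Gamma=\lambda^{-d-1}(\psi*\Gamma)(\cdot/\lambda)$, with $\psi*\Gamma\in L^1$. The kernel of $\chi(\lambda D)\operatorname{div}$ scales in the same way, and therefore

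$$\|\chi(\lambda D)\nabla\Pi(F)\|_{L^\infty}+\|\chi(\lambda D)\operatorname{div}F\|_{L^\infty}\le\frac C\lambda\|F\|_{L^\infty}.$$

Taking $F=M(t)$ gives the stronger form of (ii), and taking $F=u(t)\otimes u(t)$ gives that of (v).

## References

[1] H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*. Springer, 2011.

[2] Z. Bradshaw and I. Kukavica, *The structure of weak solutions to the Navier-Stokes equations*. arXiv:2508.01009.

[3] D. Cobb, *Bounded solutions in incompressible hydrodynamics*. arXiv:2105.03257.

[4] D. Cobb and H. Koch, *Unbounded Yudovich solutions of the Euler equations*. arXiv:2410.05054.

[5] P. G. Fernández-Dalgo and P. G. Lemarié-Rieusset, *Characterisation of the pressure term in the incompressible Navier-Stokes equations on the whole space*. arXiv:2001.10436.

[6] J. Kato, *The uniqueness of nondecaying solutions for the Navier-Stokes equations*. Arch. Ration. Mech. Anal. 169 (2003).

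[7] J. P. Kelliher, *A characterization at infinity of bounded vorticity, bounded velocity solutions to the 2D Euler equations*. arXiv:1404.3404.

[8] G. Koch, N. Nadirashvili, G. Seregin and V. Šverák, *Liouville theorems for the Navier-Stokes equations and applications*. Acta Math. 203 (2009). arXiv:0709.3599.

[9] H. Koch and D. Tataru, *Well-posedness for the Navier-Stokes equations*. Adv. Math. 157 (2001).

[10] I. Kukavica, *On local uniqueness of weak solutions of the Navier-Stokes system with bounded initial data*. J. Differential Equations 194 (2003).

[11] I. Kukavica and V. Vicol, *On local uniqueness of weak solutions to the Navier-Stokes system with $\mathrm{BMO}^{-1}$ initial datum*. J. Dynam. Differential Equations 20 (2008).

[12] P. G. Lemarié-Rieusset, *Recent Developments in the Navier-Stokes Problem*. Chapman & Hall/CRC, 2002.

[13] H. C. Pak and Y. J. Park, *Existence of solution for the Euler equations in a critical Besov space $B^1_{\infty,1}(\mathbb R^n)$*. Comm. Partial Differential Equations 29 (2004).

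[14] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*. Princeton University Press, 1993.

[15] R. Temam, *Navier-Stokes Equations: Theory and Numerical Analysis*. North-Holland, 1977.
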